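# The Cheeger constant of a solvable Lie group, by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peyerimhoff and Samiou proved that a simply connected solvable Lie group with a left-invariant metric has Cheeger constant $h=\max_{|X|=1}\operatorname{tr}\operatorname{ad}X$. We give a short proof that constructs no domains. By the Hahn–Banach theorem, there is a vector field of length at most $1$ and divergence $-h$. By solvability, it can be chosen left-invariant. A left-invariant field $X$ has divergence $-\operatorname{tr}\operatorname{ad}X$, and the formula follows.

## 1. Statements and background

A *domain* in a Riemannian manifold $M$ is a nonempty connected open set with compact closure and smooth, possibly empty, boundary. The Cheeger constant of $M$ is
$$h(M)=\inf_{K\text{ a domain}}\frac{\operatorname{area}(\partial K)}{\operatorname{vol}(K)}.$$

Throughout, $G$ is a connected Lie group of positive dimension with a left-invariant metric, and $\mathfrak g$ is its Lie algebra of left-invariant vector fields. Put
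$$\tau(X)=\operatorname{tr}\operatorname{ad}X,\qquad \|\tau\|=\max_{X\in\mathfrak g,\ |X|=1}\tau(X).$$

**Theorem 1.** *If $G$ is solvable, then $h(G)=\|\tau\|$.*

For simply connected $G$, this is the main result of Peyerimhoff and Samiou [PS]. They deduce it from the following theorem, in which $G_0$ need not be solvable. We do not need it for Theorem 1, but we prove it by the same method.

**Theorem 2.** *Let $G=G_0\rtimes\mathbb R$, and suppose that the unit generator $H_0$ of $\mathbb R$ is orthogonal to the Lie algebra $\mathfrak g_0$ of $G_0$. Then $h(G)\ge|\tau(H_0)|$, with equality if $h(G_0)=0$.*

Connectedness is no restriction here, since a Lie group and its identity component have the same Cheeger constant.

### Previous results and proofs

Before [PS], Hoke [H] had shown that a simply connected Lie group has $h=0$ exactly when it is unimodular and amenable. Connell [C] had proved the formula in negative curvature.

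The proof in [PS] first computes Haar measure in semidirect product coordinates. The lower bound comes from estimating the areas of the top and bottom of a domain, viewed as graphs over $G_0$. The upper bound comes from estimating the faces of cylinders $K_0\times[a,b]$, choosing first the interval and then $K_0$. Finally, Theorem 2 is iterated to show that the subgroup with Lie algebra $\ker\tau$ has $h=0$, and is then applied once more.

Polymerakis [P, Corollary 1.6] extended the formula to connected amenable Lie groups, and also computed the bottom of the spectrum. His proof uses spectral estimates for Riemannian submersions, Hoke's theorem, and the inequalities of Cheeger and Buser.

Special cases have been treated separately: $\mathbb R^2\rtimes\mathbb R$ by Meeks and Pérez [MP], and symmetric spaces by Wang [W]. Wang's upper bound uses volume growth. That bound is not sharp for general solvable groups, since $\mathrm{Sol}$ has exponential growth and $h=0$.

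### What is new

The statements are known. What is new, to my knowledge, is the proof of the upper bound. Instead of constructing nearly optimal domains, we solve the dual problem, whose solutions form a compact convex set. One solution is therefore invariant, and the constant can be read off from it.

The proof of Theorem 1 needs no coordinates, Haar measure formula, area computation or choice of scales. It does not split $G$, treat the unimodular case separately, or use simple connectivity. The one consequence of solvability that it uses is proved in the Lemma below. The other tools are textbook results: the divergence theorem, the coarea formula with Sard's theorem, Fubini, Hahn–Banach, Banach–Alaoglu, and $(L^1)^*=L^\infty$.

The ingredients are classical. Bounding $h$ below by a divergence is standard; see [G, W]. The duality between isoperimetric inequalities and bounded vector fields goes back to Sullivan [Su] and Strang [St], and is explained in [G]. The Lemma is the Markov–Kakutani theorem [K] with its usual extension to solvable groups. Invariant Hahn–Banach extensions go back to Agnew and Morse [AM].

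## 2. Proof of Theorem 1

**Lemma.** *Let $C$ be a nonempty, convex, weak-∗ compact subset of the unit ball of a dual Banach space. Every solvable group $\Gamma$ acting on $C$ by weak-∗ continuous affine maps has a fixed point.*

*Proof.* For one such map $T$ and any $v\in C$, the averages $v_N=\frac1N\sum_{k=0}^{N-1}T^kv$ satisfy $\|Tv_N-v_N\|\le 2/N$. So $T$ fixes each of their cluster points.

The fixed set of $T$ is again compact and convex, and is preserved by every map commuting with $T$. Hence finitely many commuting maps have a common fixed point. By compactness, the Lemma holds for abelian $\Gamma$.

In general, by induction on the derived length, the fixed set of $[\Gamma,\Gamma]$ is nonempty. It is compact and convex, and the abelian group $\Gamma/[\Gamma,\Gamma]$ acts on it, so it contains a fixed point of $\Gamma$. ∎

Write $h=h(G)$. Unmarked integrals are over $G$, with respect to Riemannian volume.

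**Step 1. Left-invariant fields.** Let $E_1,\dots,E_n$ be an orthonormal basis of $\mathfrak g$, and let $X\in\mathfrak g$. Since $\langle\nabla_XE_i,E_i\rangle=0$,
$$\operatorname{div}X=\sum_i\langle\nabla_{E_i}X,E_i\rangle=\sum_i\langle[E_i,X],E_i\rangle=-\tau(X).\tag{1}$$
For a domain $K$ with outer unit normal $\nu$, the divergence theorem gives
$$\tau(X)\operatorname{vol}(K)=-\int_{\partial K}\langle X,\nu\rangle\le|X|\operatorname{area}(\partial K).$$
Hence $h\ge\|\tau\|$.

**Step 2. A field of length at most $1$ and divergence $-h$.** Let $f\in C_c^\infty(G)$. By Sard's theorem, for almost every $t>0$ the set $\{|f|>t\}$ is a finite union of domains with disjoint closures. The coarea formula therefore gives
$$\int|\nabla f|=\int_0^\infty\operatorname{area}\{|f|=t\}\,dt\ \ge\ h\int_0^\infty\operatorname{vol}\{|f|>t\}\,dt=h\int|f|.\tag{2}$$

Use the frame $(E_i)$ to regard vector fields as functions $G\to\mathfrak g$, so that the left-invariant fields are the constants. By (2), the rule $\nabla f\mapsto h\int f$ is a well-defined linear functional of norm at most $1$ on a subspace of $L^1(G;\mathfrak g)$. By Hahn–Banach, it extends to $L^1(G;\mathfrak g)$ with norm at most $1$. In other words, the set
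$$C=\Big\{V\in L^\infty(G;\mathfrak g):\ \|V\|_\infty\le1,\ \ \int\langle V,\nabla f\rangle=h\int f\ \text{ for all }f\in C_c^\infty(G)\Big\}$$
is nonempty. It is convex and weak-∗ closed, hence weak-∗ compact by Banach–Alaoglu.

**Step 3. Making the field invariant.** Let $G$ act on vector fields by $(gV)(x)=V(g^{-1}x)$. Left translations are isometries, so this action preserves $C$. Each $g$ acts weak-∗ continuously, being the adjoint of an isometry of $L^1$. By the Lemma, some $V\in C$ is fixed by $G$.

Thus, for each $g$, we have $V(gx)=V(x)$ for almost every $x$. By Fubini, there is an $x$ such that $V(gx)=V(x)$ for almost every $g$. So $V$ agrees almost everywhere with a constant $H\in\mathfrak g$, and $|H|\le1$.

Choose $f\in C_c^\infty(G)$ with $\int f=1$. By the definition of $C$ and (1),
$$h=\int\langle H,\nabla f\rangle=-\int f\operatorname{div}H=\tau(H)\le\|\tau\|.$$
Together with Step 1, this proves Theorem 1. ∎

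## 3. Proof of Theorem 2

Solvability was used only to find the fixed point. So Section 2 shows, for every $G$:

> $h(G)\ge\|\tau\|$, with equality if $G$ fixes a point of $C$.

In particular, $h(G)\ge|\tau(H_0)|$.

Now assume $h(G_0)=0$. Step 1, applied to $G_0$, gives $\operatorname{tr}(\operatorname{ad}Y|_{\mathfrak g_0})=0$ for every $Y\in\mathfrak g_0$. This has two consequences.

- Since $\operatorname{ad}Y$ maps $\mathfrak g$ into $\mathfrak g_0$, the form $\tau$ vanishes on $\mathfrak g_0$. Hence $\|\tau\|=|\tau(H_0)|$.
- By (1), the flow $x\mapsto xe^{tY}$ preserves volume on $G_0$.

It suffices to find a point of $C$ fixed by $G_0$. The Lemma, applied to $G/G_0\cong\mathbb R$ acting on the set of such points, then gives a point fixed by $G$.

Let $K$ be a domain in $G_0$, and measure volume and area in $G_0$. If $z$ lies in the symmetric difference $K\triangle Ke^Y$, then the path $ze^{-tY}$, $0\le t\le1$, meets $\partial K$. So $K\triangle Ke^Y$ lies in the image of $\partial K\times[0,1]$ under $(x,t)\mapsto xe^{tY}$. Since the flow preserves volume, this map has Jacobian $|\langle Y,\nu\rangle|\le|Y|$. Thus
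$$\operatorname{vol}(K\triangle Ke^Y)\le|Y|\operatorname{area}(\partial K).$$

Fix $V\in C$, represented by a Borel function with $|V|\le1$ everywhere, and set
$$V_K(y)=\frac1{\operatorname{vol}(K)}\int_KV(xy)\,dx\qquad(y\in G).$$
This is an average of translates of $V$, so $V_K\in C$ by Fubini. Replacing $y$ by $e^Yy$ replaces $K$ by $Ke^Y$ in the integral. Therefore
$$|V_K(e^Yy)-V_K(y)|\le|Y|\,\frac{\operatorname{area}(\partial K)}{\operatorname{vol}(K)}.$$
Choose a sequence of domains along which the last ratio tends to $0$. Any weak-∗ cluster point of the corresponding fields $V_K$ lies in $C$ and is fixed by every $e^Y$ with $Y\in\mathfrak g_0$. These elements generate $G_0$. ∎

## 4. Two remarks

Neither remark is needed above.

**Amenable groups.** One standard definition of amenability is that every continuous affine action on a nonempty compact convex subset of a locally convex space has a fixed point. The action $G\times C\to C$ is continuous, because translation is norm-continuous on $L^1$ and $C$ is bounded. So Steps 1–3 also prove Polymerakis's formula $h(G)=\|\tau\|$ for every connected amenable Lie group.

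**Avoiding functional analysis.** In Theorem 1, the duality and the Lemma can be replaced by explicit averaging. This is the usual proof of Reiter's property, and can be seen as a smoothed form of the cylinders of [PS].

Let $\mu$ be the volume form. Let $P$ be the set of forms $f\mu$ with $0\le f\in C_c^\infty(G)$ and $\int f=1$. The norm $\|\omega\|=\int|\omega|$ on top-degree forms is invariant under diffeomorphisms.

We claim that for each solvable subalgebra $\mathfrak a\subset\mathfrak g$ there are $\omega_j\in P$ whose Lie derivatives satisfy $\|L_X\omega_j\|\to0$ for all $X\in\mathfrak a$. This is trivial for $\mathfrak a=0$. Otherwise write $\mathfrak a=\mathfrak b\oplus\mathbb RZ$ with $\mathfrak b$ an ideal of $\mathfrak a$, and take $\omega_j$ for $\mathfrak b$ by induction. Put $\phi_t(x)=xe^{tZ}$ and $\omega_j^T=\frac1T\int_0^T\phi_t^*\omega_j\,dt\in P$. For $Y\in\mathfrak b$, the fields $Y_t=(\phi_t)_*Y=e^{-t\operatorname{ad}Z}Y$, $0\le t\le T$, form a bounded subset of $\mathfrak b$. Hence
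$$\|L_Z\omega_j^T\|\le\frac2T,\qquad \|L_Y\omega_j^T\|\le\max_{0\le t\le T}\|L_{Y_t}\omega_j\|\xrightarrow[j\to\infty]{}0.$$
Taking first $T$ and then $j$ large proves the claim.

For $\mathfrak a=\mathfrak g$, write $\omega_j=f_j\mu$. By (1), $L_X\omega_j=(Xf_j-\tau(X)f_j)\mu$. So (2) gives
$$h\le\int|\nabla f_j|\le\|\tau\|+\sum_i\|L_{E_i}\omega_j\|\longrightarrow\|\tau\|.$$
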